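# Simultaneous Statistical Inference for Autoregressions of Order Proportional to the Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributional results for Yule–Walker estimators usually require the order $p$ of the fitted autoregression to be smaller than the square root of the sample size $T$. This paper derives a Gaussian approximation for their maximal deviation for all orders $T^\delta\le p\le CT$, with $\delta>0$ and $C<\infty$ arbitrary. The time series is weakly stationary, with moments of all orders and rapidly decaying dependence. It need not be linear or strictly stationary. When $p$ is proportional to $T$, the sample autocovariance matrix is inconsistent and the classical linearization breaks down. The estimators nevertheless remain asymptotically normal around the true coefficients. Their covariance differs from the classical one through weights and an additional diagonal term, both depending only on $p$ and $T$. The classical variance of a fixed coefficient is shown to be correct for $p=o(T)$, and this condition cannot be relaxed. A weighted second-order wild bootstrap is proven consistent over the whole range. The main tool is a uniform bound for the polynomials orthogonal with respect to the periodogram.

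## 1 Introduction

Long autoregressions underlie linear prediction, autoregressive spectral estimation and the AR-sieve bootstrap; see Kreiss et al. (2011). Let $X_1,\dots,X_T$ stem from a weakly stationary process with mean zero and autocovariances $\sigma_j$, and let $\hat\sigma_j=T^{-1}\sum_{t=j+1}^TX_tX_{t-j}$. The AR coefficients of order $p$ and their Yule–Walker estimators solve
$$\sigma_k=\sum_{j=1}^pa_j\sigma_{|k-j|},\qquad \hat\sigma_k=\sum_{j=1}^p\hat a_j\hat\sigma_{|k-j|},\qquad k=1,\dots,p.\tag{1}$$
No autoregressive model is assumed. The $a_j$ are the coefficients of the best linear predictor.

Zhang, Paparoditis and Politis (2021), henceforth ZPP, showed that inference on the $a_j$ requires neither linearity nor strict stationarity. They proved a Gaussian approximation for $\max_j|\hat a_j-a_j|$ and the consistency of a second-order wild bootstrap, for bounded $p$. A bounded order captures only part of the second order structure, so it is natural to ask how large $p$ may be. The central limit theorems of Berk (1974), Lewis and Reinsel (1985) and Gonçalves and Kilian (2007) need $p^3/T\to0$ or stronger conditions. Jirak (2012) obtained simultaneous bands for linear processes with i.i.d. innovations and $p=O(T^\delta)$, $\delta<1/2$. For the autocovariances themselves, Xiao and Wu (2014) allow $T^\delta$ lags with $\delta<1$, but no matrix has to be inverted there.

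These results on autoregressions rest on linearizing (1). If $p$ is proportional to $T$, the sample autocovariance matrix is inconsistent and its limiting spectrum is unbounded (Basak et al., 2014). We know of no distributional result for the $\hat a_j$ in this regime. The following example indicates that the answer changes.

**Example 1.** Let the $X_t$ be i.i.d. with variance one. Formally,
$$\hat a_1=\hat\sigma_1-\sum_{k=2}^p\hat\sigma_k\hat\sigma_{k-1}+\cdots.$$
The sum has standard deviation of order $\sqrt p/T$. For $p/T\to c>0$ it is as large as the linear term. Corollary 1 shows that, for small $c$, the variance of the normal approximation to $\sqrt T\hat a_1$ is then at least $1+c/2-o(1)$. The classical value is $1$.

This paper gives a Gaussian approximation and a consistent bootstrap for all orders $T^\delta\le p\le CT$. The main difficulty is to bound the fitted polynomial $1-\sum_j\hat a_jz^j$ on the unit circle. This is a problem of Steklov type. It has no deterministic solution, since orthogonal polynomials can grow like a power of their degree even for weights bounded above and below (Denisov, 2016). Rush (2017) treats independent random recursion coefficients, whereas here the weight is random.

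Our argument identifies a frequency-localized partial autocorrelation with the hyperbolic derivative of a Blaschke product. An entropy bound keeps this derivative away from one. That gain yields concentration, and a symmetry then forces the derivative to be small. Controlling Schur functions by the entropy of the weight is an idea of Bessonov and Denisov (2021). Combining a small regularity gain with a variance inequality is familiar from stochastic homogenization (Gloria and Otto, 2011).

Section 2 studies autoregressions fitted to white noise. Section 3 contains the Gaussian approximation, Section 4 the bootstrap and Section 5 the conclusions. All proofs are in the appendices.

**Notation.** We write $|a|_m$ for the $\ell^m$ norm of a vector, array or coefficient sequence, and $\|\cdot\|_m$ for $L^m$ norms. The symbols $Prob^*$ and $\mathbf E^*$ refer to conditioning on the data. The constants $C,C',c$ may change from place to place. Throughout, $q=\lfloor T^{1/10}\rfloor$.

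## 2 Long autoregressions fitted to white noise

Let $X_t=\mathcal G_t(\dots,e_{t-1},e_t)$, where the $e_t$ are independent and $\mathcal G_t$ may vary with $t$. Let $X_t(k)$ be obtained by replacing $e_{t-k}$ with an independent copy, and put $\delta_m(k)=\sup_t\|X_t-X_t(k)\|_m$. Following ZPP, who build on Wu (2005), the process is called $(m,\alpha)$-short range dependent if
$$\mathbf EX_t=0,\qquad \sup_t\|X_t\|_m<\infty,\qquad \sum_{l\ge k}\delta_m(l)=O(k^{-\alpha}).$$

**Assumption 1.** The process $\{X_t\}$ is weakly stationary, has a strictly positive spectral density, and is $(m,\alpha)$-short range dependent for all $m$ and $\alpha$.

This covers, for instance, causal invertible ARMA filters of the nonlinear and non-stationary white noises in Example 1 of ZPP.

Under Assumption 1 the spectral density is smooth. It therefore equals $\sigma^2|\psi(e^{i\theta})|^2/2\pi$, where $\psi(z)=\sum_{l\ge0}\psi_lz^l$ and $\phi(z)=1/\psi(z)=\sum_{l\ge0}\phi_lz^l$ have constant term one and coefficients decaying faster than any power. The standardized innovations
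$$\epsilon_t=\sigma^{-1}\sum_{l\ge0}\phi_lX_{t-l}$$
are white noise and satisfy Assumption 1. In general they are neither independent nor strictly stationary.

**Theorem 1.** *Suppose Assumption 1 holds and $n\le CT$. Let $A_n$ be the Yule–Walker polynomial of order $n$ computed from $\epsilon_1,\dots,\epsilon_T$. For all $\varepsilon,D>0$, with probability $1-O(T^{-D})$, the eigenvalues of the corresponding sample autocovariance matrix lie in $[T^{-\varepsilon},T^\varepsilon]$ and*
$$\max_{|z|=1}|A_n(z)|\le T^\varepsilon.$$

The limit theory involves constants which depend only on $T$ and the order. They can be computed by simulation, without the data.

**Definition 1.** Let $g_1,\dots,g_T$ be i.i.d. standard normal. Let $\tilde a_k$ be their $k$th Yule–Walker coefficient of order $n$, replaced by zero if it exceeds one in modulus. For $k\le n$ and $k<t\le T$ define
$$\beta_k(t)=T\,\mathbf E\,\tilde a_kg_tg_{t-k},\qquad V_k=T\,\mathrm{Var}(\tilde a_k),\qquad \rho_k=V_k-\frac1T\sum_t\beta_k(t)^2,$$
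$$\Delta_k=\rho_k+\frac1T\sum_t(\beta_k(t)-1)^2 .$$

Bessel's inequality gives $\rho_k\ge0$. The classical theory corresponds to $\beta_k\equiv1$ and $\rho_k=0$, and $\Delta_k$ measures the departure from it.

**Theorem 2.** *Let $n\le CT$.*

*(i) All $|\beta_k(t)|$ and $\rho_k$ are at most $T^{o(1)}$. Uniformly in $k\le\min(n,T^{1/3})$, we have $T^{-1}\sum_t\beta_k(t)=1+o(1)$, and hence $V_k=1+\Delta_k+o(1)$.*

*(ii) $\max_{k\le n}\Delta_k\le C'n/T+o(1)$.*

*(iii) There is $c_0>0$ such that $\Delta_1\ge n/(2T)-o(1)$ for $n\le c_0T$.*

## 3 Simultaneous inference for autoregressive coefficients

Put $r=p+q$ and take the constants of Definition 1 with $n=r$. Define
$$S_k=\frac1{\sqrt T}\sum_{t=k+1}^T\beta_k(t)\epsilon_t\epsilon_{t-k},\qquad \Omega=\mathrm{Cov}(S_1,\dots,S_r)+\mathrm{diag}(\rho_1,\dots,\rho_r).\tag{2}$$
Let $\boldsymbol\Psi=(\psi_{k-j})_{j\le p,\,k\le r}$, with $\psi_l=0$ for $l<0$, and let $M=(\boldsymbol\Psi\boldsymbol\Psi^\top)^{-1}\boldsymbol\Psi$.

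**Theorem 3 (Gaussian approximation).** *Suppose Assumption 1 holds and $T^\delta\le p\le CT$ for some $\delta>0$. Let $Z\sim N(0,M\Omega M^\top)$. Let $\mathcal H\subset\{1,\dots,p\}$ satisfy*
$$\max_{j\in\mathcal H}\mathrm{Var}(Z_j)\ge c>0.\tag{3}$$
*Then*
$$\sup_{x\in\mathbf R}\Big|Prob\Big(\max_{j\in\mathcal H}\sqrt T|\hat a_j-a_j|\le x\Big)-Prob\Big(\max_{j\in\mathcal H}|Z_j|\le x\Big)\Big|=O(T^{-1/20}).$$
*For $\mathcal H=\{1,\dots,p\}$, condition (3) holds automatically for large $T$.*

**Remark 1.** No bias correction is needed, even for $p>T$. If the $\epsilon_t$ are independent, then $\Omega=\mathrm{diag}(V_1,\dots,V_r)$. In general, the proof shows that the fourth order structure of the process affects only a block of size $T^{o(1)}$ in the upper left corner of $\Omega$. The choice $\mathcal H=\{p\}$ gives the sample partial autocorrelation at lag $p$.

**Corollary 1.** *Suppose the assumptions of Theorem 3 on $\{X_t\}$ and $p$ hold.*

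*(i) If $p=o(T)$, then for every fixed $j$ the variance has its classical form,*
$$\mathrm{Var}(Z_j)=\mathrm{Var}\Big(\sum_{l<j}\phi_l\frac1{\sqrt T}\sum_t\epsilon_t\epsilon_{t-j+l}\Big)+o(1).$$

*(ii) If the $X_t$ are i.i.d. and $p/T\to c\in(0,c_0)$, then $\liminf\mathrm{Var}(Z_1)\ge1+c/2$, whereas the classical variance is $1$.*

Thus the Gaussian approximation of ZPP does not extend to $p$ proportional to $T$, and the usual intervals undercover there.

## 4 Bootstrap based inference

Formula (2) shows how to modify the second-order wild bootstrap of ZPP, which derives from the dependent wild bootstrap of Shao (2010). The products are weighted, and an independent term is added.

**Algorithm 1 (Weighted Second-Order Wild Bootstrap).**

**Input:** $X_1,\dots,X_T$, the order $p$, the set $\mathcal H$, the nominal coverage $1-\alpha$, and the constants $\beta_k(t),\rho_k$ of order $r$.

1. Fit a Yule–Walker autoregression of order $q$, with polynomial $\hat\phi$ and innovation variance $\hat\sigma^2$. Form $\hat M$ from $\hat\psi=1/\hat\phi$. Put $\hat\epsilon_t=\hat\sigma^{-1}\sum_l\hat\phi_lX_{t-l}$ for $t>q$, and $\hat\epsilon_t=0$ otherwise.

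2. Generate centered jointly normal $\eta_1,\dots,\eta_T$ with $\mathbf E\eta_s\eta_t=\exp\{-(s-t)^2/2q^2\}$. Independently, generate i.i.d. standard normal $N_1,\dots,N_r$. Calculate
$$\xi_k^*=\frac1{\sqrt T}\sum_{t=k+1}^T\beta_k(t)\hat\epsilon_t\hat\epsilon_{t-k}\eta_t+\sqrt{\rho_k}\,N_k,\qquad Z^*=\hat M\xi^*.$$

3. Let $C^*_{1-\alpha}$ be the $1-\alpha$ quantile of $\max_{j\in\mathcal H}|Z_j^*|$ given the data, obtained by repeating step 2.

4. The simultaneous confidence intervals are $\hat a_j\pm C^*_{1-\alpha}/\sqrt T$, $j\in\mathcal H$. A hypothesized coefficient vector is rejected if it lies outside them.

**Theorem 4.** *Under the conditions of Theorem 3,*
$$\sup_{x\in\mathbf R}\Big|Prob^*\Big(\max_{j\in\mathcal H}|Z^*_j|\le x\Big)-Prob\Big(\max_{j\in\mathcal H}\sqrt T|\hat a_j-a_j|\le x\Big)\Big|=O_p(T^{-1/30}).$$
*In particular, the simultaneous coverage probability tends to $1-\alpha$.*

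## 5 Conclusions

Simultaneous inference for autoregressive coefficients is possible under weak stationarity for orders up to any multiple of the sample size. The classical variance formulas hold for $p=o(T)$. Beyond that range they need a correction which does not depend on the process.

Our moment and dependence conditions are stronger than those ZPP use for bounded $p$, and the exponents in the error bounds are not optimized. We have no closed form for the constants of Definition 1 and have not examined finite sample performance.

## References

Basak, A., Bose, A. and Sen, S. (2014). Limiting spectral distribution of sample autocovariance matrices. *Bernoulli* 20.

Berk, K. N. (1974). Consistent autoregressive spectral estimates. *Ann. Statist.* 2.

Bessonov, R. and Denisov, S. (2021). Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials. *J. Funct. Anal.* 280.

Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. *Ann. Probab.* 33.

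Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45.

Denisov, S. (2016). The growth of polynomials orthogonal on the unit circle with respect to a weight $w$ that satisfies $w,w^{-1}\in L^\infty(\mathbb T)$. arXiv:1611.00267.

Gloria, A. and Otto, F. (2011). An optimal variance estimate in stochastic homogenization of discrete elliptic equations. *Ann. Probab.* 39.

Gonçalves, S. and Kilian, L. (2007). Asymptotic and bootstrap inference for AR(∞) processes with conditional heteroskedasticity. *Econometric Rev.* 26.

Jirak, M. (2012). Simultaneous confidence bands for Yule–Walker estimators and order selection. *Ann. Statist.* 40.

Khorunzhy, A., Khoruzhenko, B. and Pastur, L. (1996). Asymptotic properties of large random matrices with independent entries. *J. Math. Phys.* 37.

Kovrijkine, O. (2001). Some results related to the Logvinenko–Sereda theorem. *Proc. Amer. Math. Soc.* 129.

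Kreiss, J.-P., Paparoditis, E. and Politis, D. N. (2011). On the range of validity of the autoregressive sieve bootstrap. *Ann. Statist.* 39.

Lewis, R. and Reinsel, G. C. (1985). Prediction of multivariate time series by autoregressive model fitting. *J. Multivariate Anal.* 16.

Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos. *Probab. Theory Related Fields* 145.

Rush, K. (2017). Randomized Verblunsky parameters in Steklov's problem. arXiv:1704.01681.

Shao, X. (2010). The dependent wild bootstrap. *J. Amer. Statist. Assoc.* 105.

Simon, B. (2005). *Orthogonal Polynomials on the Unit Circle, Part 1.* AMS.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci.* 102.

Xiao, H. and Wu, W. B. (2014). Portmanteau test and simultaneous inference for serial covariances. *Statist. Sinica* 24.

Zhang, Y., Paparoditis, E. and Politis, D. N. (2021). Simultaneous statistical inference for second order parameters of time series under weak conditions. arXiv:2110.14067.

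## A Appendix: Preliminary Results

As in random matrix theory, write $Y\prec y$ or $Y=O_\prec(y)$ if $Prob(|Y|>T^\varepsilon y)\le T^{-D}$ for all $\varepsilon,D>0$ and all large $T$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(T^{-D})$ for all $D$. A quantity is *negligible* if it is $\prec T^{-D}$ for all $D$.

Bounds are uniform in all indices and over the noises defined below, so they survive maxima over polynomially many indices. By a diagonal argument, a bound holding w.o.p. with $T^\varepsilon$ for every $\varepsilon$ holds w.o.p. with some sequence $T^{o(1)}$ instead. All functions of $x$ to which the lemmas are applied have derivatives of each order bounded by $T^C(1+|x|_2)^C$. Hence bounds of type $\prec$ pass to moments.

By scale invariance we take $\sigma=1$. By Assumption 1 there is $L=T^{o(1)}$ such that two operations cause negligible errors: truncating $\phi$ and $\psi$ at degree $L$, and replacing $\epsilon_t$ by $\epsilon_t'=\mathbf E(\epsilon_t\mid e_{t-L},\dots,e_t)$.

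A *noise* is a random vector $x\in\mathbf C^T$ of one of the following types.

- **(R)** $x=\sqrt v\,\epsilon'+\sqrt{1-v}\,g$ with $v\in[0,1]$, where $g$ is an independent real standard normal vector.
- **(G)** The $x_t$ are independent centered complex Gaussians with $\mathbf E|x_t|^2=1+\lambda(-1)^t$ and $\mathbf Ex_t^2=\mu$, where $\lambda,\mu\in[0,1]$ and $\lambda\mu=0$.

The vector $g$ is of both types. We write $\mathbf E^c$ for expectation when $\lambda=\mu=0$. Let $\partial_s,\bar\partial_s$ be the Wirtinger derivatives in $x_s$, and let $d_s=\partial_s+\bar\partial_s$ be the real derivative. The symbols $\partial^k$ and $d^k$ stand for any coordinate derivative of order $k$.

A bound is *stable* if it holds uniformly on $x+\mathcal B$ for every $\ell^1$ ball $\mathcal B$ of radius $T^{o(1)}$. For a suitable such ball, deleting or resampling $O(L)$ coordinates is w.o.p. a perturbation in $\mathcal B$.

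The first lemma is a cumulant expansion in the manner of Khorunzhy et al. (1996).

**Lemma A.1.** *Let $x$ be of type (R). Let $Y$ be a coordinate of $x$, or a centered product of two coordinates, with indices in an interval $I$ of length $O(L)$. Then*
$$\mathbf EY\Phi(x)=\sum_a\mathbf E(Yx_a)\,\mathbf Ed_a\Phi+\frac12\sum_{a,b}\mathbf E(Yx_ax_b)\,\mathbf Ed_ad_b\Phi+\mathrm{Rem},$$
*where $|\mathrm{Rem}|\le T^{o(1)}\mathbf E\sup_{x+\mathcal B}|d^3\Phi|$ up to a negligible term. All derivatives are in coordinates within distance $3L$ of $I$.*

*Proof.* Let $I_k$ be the $kL$-neighbourhood of $I$, and let $x^0$ be $x$ with the coordinates in $I_3$ set to zero. Expand $\Phi$, $d_a\Phi$ and $d_ad_b\Phi$ around $x^0$, with remainders of third order in $\Phi$, and compare both sides using $L$-dependence.

The term $\mathbf EY\Phi(x^0)$ vanishes. Any term in which all factors $x_a,x_b$ have indices outside $I_1$ vanishes too. Terms with all indices in $I_2$ factorize, and agree on both sides; here $\mathbf E[x_b\,d_ad_b\Phi(x^0)]=0$ for $b\in I_2$. The remaining terms have $a\in I_1$ and $b\in I_3\setminus I_2$, or the reverse. On both sides they sum to $\sum_{a,b}\mathbf E(Yx_a)\,\mathbf E[x_b\,d_ad_b\Phi(x^0)]$. The remainders are bounded using $\max_t|x_t|\prec1$. ∎

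**Lemma A.2.** *(i) If $|\nabla\Phi(x)|_2\prec\kappa$ and, stably, $\partial^2\Phi\prec T^{-1}$, then $\Phi-\mathbf E\Phi\prec\kappa+T^{-1/2}$.*

*(ii) For type (R), up to $v^{-1/2}$ times a negligible term,*
$$\Big|\frac d{dv}\mathbf E\Phi\Big|\le T^{1+o(1)}\,\mathbf E\sup_{x+\mathcal B}\big(|d^3\Phi|+|d^4\Phi|\big).$$

*(iii) For type (G),*
$$\frac d{d\mu}\mathbf E\Phi=\frac12\sum_s\mathbf E(\partial_s^2+\bar\partial_s^2)\Phi,\qquad \frac d{d\lambda}\mathbf E\Phi=\sum_s(-1)^s\mathbf E\,\partial_s\bar\partial_s\Phi .$$

*The same holds if $\Phi$ also depends on an independent Gaussian vector, whose coordinates are then included in (i) and (iii).*

*Proof.* Let $\Phi^{(i)}$ result from resampling the $i$th underlying independent variable. Theorem 2 of Boucheron et al. (2005) gives
$$\|\Phi-\mathbf E\Phi\|_m\le C_m\Big\|\Big(\sum_i|\Phi-\Phi^{(i)}|^2\Big)^{1/2}\Big\|_m .$$
Each resampling changes at most $L+1$ consecutive coordinates, so Taylor's formula gives (i).

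For (ii), the derivative equals $\frac12\sum_s\mathbf E[(v^{-1/2}\epsilon'_s-(1-v)^{-1/2}g_s)\,d_s\Phi]$. Apply Lemma A.1 to $\epsilon'_s$ and integrate by parts in $g_s$. The terms $\mathbf Ed_s^2\Phi$ cancel. Part (iii) is Gaussian integration by parts. ∎

We also need two facts on maxima of at most $CT$ coordinates. Let $T^{-1}\le\varsigma\le1$. Composing a smooth step function with the log-sum-exp function, as in the appendix of ZPP, gives for every $x$ a function $h$ with
$$\mathbf 1\{|y|_\infty\le x\}\le h(y)\le\mathbf 1\{|y|_\infty\le x+\varsigma\},\qquad |\nabla^ih|_1\le C(\log T)^{i-1}\varsigma^{-i}\quad(1\le i\le4).\tag{A.1}$$
If $Z$ is centered Gaussian and some coordinate has variance at least $c$, then
$$\sup_xProb(x\le|Z|_\infty\le x+\varsigma)\le C\varsigma^{1/2}\log T.\tag{A.2}$$
Indeed, for $x\le\varsigma^{1/2}\log T$ it suffices to use that coordinate. For larger $x$, the coordinates with variance at most $\varsigma$ are w.o.p. below $x$. For the others, Nazarov's inequality (Chernozhukov et al., 2017, Lemma A.1) gives the bound $C\varsigma\sqrt{\log T}/\varsigma^{1/2}$.

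## B Proof of the results of Section 2

Write $z=e^{i\theta}$, let $\int$ be the normalized integral over the circle, and let $|\theta|$ be the distance of $\theta$ from $2\pi\mathbf Z$. Put
$$P=T^{-1/2}\sum_tx_tz^t,\qquad w=|P|^2+T^{-10},\qquad \langle Q,Q'\rangle_w=\int Q\overline{Q'}w,\qquad\varkappa(\theta)=\min(T,1/|\theta|).$$
The constant $T^{-10}$ makes all functions below polynomially bounded. By Lemma B.1 it changes Yule–Walker coefficients by $O_\prec(T^{-10})$ only. We pad noises with zeros, so that derivatives and perturbations may involve coordinates $T<s\le2T$.

Let $\Pi_I$ be the Fourier projection onto an interval $I$ of at most $CT$ frequencies. Let $K(z,\zeta)=K_\zeta(z)$ be the reproducing kernel of the polynomials of degree at most $n$ for $\langle\cdot,\cdot\rangle_w$. The operator $G=G_n$ with kernel $K$ is the inverse of $\Pi_{[0,n]}w\Pi_{[0,n]}$, extended by zero. Its analogue for $\mathcal W_n=\mathrm{span}\{z,\dots,z^n\}$ is $H=zG_{n-1}\bar z$. The Yule–Walker polynomial and its prediction error are
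$$A=A_n=1-Hw=1-\sum_{j=1}^n\mathsf a_jz^j,\qquad\nu=\nu_n=\|A\|_w^2=1/K(0,0).$$
We use repeatedly that
$$\partial G=-G(\partial w)G,\qquad\partial_sw=T^{-1/2}z^s\bar P,\qquad\partial_s^2w=0,\qquad\partial_s\bar\partial_tw=T^{-1}z^{s-t}.\tag{B.1}$$

### B.1 Eigenvalues and entropy

Let $\mathsf P_\zeta$ denote the Poisson kernel at $\zeta$.

**Lemma B.1.** *For every noise and $n\le CT$, stably, $\|w\|_\infty\prec1$ and $\|G\|_{L^2\to L^2}\prec1$. There are a constant $C_0$ and $\tau=T^{o(1)}$ such that, w.o.p.,*
$$\int\mathsf P_\zeta w\le2\quad\text{and}\quad(1-|\zeta|^2)K(\zeta,\zeta)\le C_0\qquad\text{for all }|\zeta|\le1-\tau/T.$$

*Proof.* The bound on $w$ follows from Lemma A.2(i) and a polynomial grid in $\theta$.

Fix $\varepsilon\in(0,1/10)$ and an even integer $m$. Let $Y\in\mathbf C^m$ consist of the values of $P$ at any $m$ of the points $\theta+2\pi k/T$, $1\le k\le2m$. Then $\mathbf EY\bar Y^\top=I+O(1/T)$. As a real vector, $Y$ therefore has a covariance matrix with trace $m+o(1)$ and eigenvalues at most $1+o(1)$. At least $m/2$ of these eigenvalues exceed $1/4$. For Gaussian noises it follows that
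$$\Phi=(1+T^{2\varepsilon}|Y|_2^2)^{-m}\quad\text{satisfies}\quad\mathbf E\Phi\le CT^{-\varepsilon m/2}.$$
Since $\sup_{x+\mathcal B}|d^k\Phi|\le CT^{k(\varepsilon-1/2)}\Phi(x)$, Lemma A.2(ii) and Gronwall's inequality extend this to type (R).

Call $\theta$ bad if $|P|\le T^{-\varepsilon}$ at $m$ or more of the $2m$ points. The bad set has expected length $O(T^{-\varepsilon m/2})$. Hence its length is at most $\pi/T$ with probability $1-O(T^{1-\varepsilon m/2})$. In that case $\mathcal A=\{|P|>T^{-\varepsilon}\}$ fills at least a quarter of every interval of length $4\pi m/T$.

The Logvinenko–Sereda theorem (Kovrijkine, 2001) states the following. If $\mathcal A\subset\mathbf R$ fills a fraction $\gamma$ of every interval of length $a$, and the Fourier transform of $f\in L^2(\mathbf R)$ is supported in an interval of length $b$, then
$$\|f\|_{L^2(\mathcal A)}\ge(\gamma/C)^{C(ab+1)}\|f\|_{L^2(\mathbf R)}.$$
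Apply it to $f=Q(e^{i\theta})\sin(\theta/2)/\theta$ with $\deg Q\le n$. The $2\pi$-periodization of $\sin^2(\theta/2)/\theta^2$ is constant, so $\|Q\|_w^2\ge c_mT^{-2\varepsilon}\|Q\|_2^2$. As $m$ and $\varepsilon$ are arbitrary, the bound on $G$ follows. Both bounds are stable, because a perturbation in $\mathcal B$ changes $P$ uniformly by at most $T^{-1/2+o(1)}$.

Choose $\Lambda=T^{o(1)}$ with $\|G\|\le\Lambda$ w.o.p., and put $w_1=w+1/\Lambda$. Then $\|Q\|_w^2\ge\frac12\int|Q|^2w_1$ for $\deg Q\le n$. Jensen's inequality for the measure $\mathsf P_\zeta$ and the subharmonicity of $\log|Q|$ give
$$\int|Q|^2w_1\ge(1-|\zeta|^2)|Q(\zeta)|^2\exp\int\mathsf P_\zeta\log w_1 .$$
Hence $(1-|\zeta|^2)K(\zeta,\zeta)\le2\exp(-\int\mathsf P_\zeta\log w_1)$.

The functions $\int\mathsf P_\zeta w$ and $\int\mathsf P_\zeta\log w_1$ have $k$th derivatives $\prec T^{-k/2}$. By Bessel's inequality their gradients have norm $\prec(T(1-|\zeta|))^{-1/2}$. For Gaussian noises their means are $1+o(1)$ and at least $-C$, respectively, since at each $\theta$ the real or the imaginary part of $P$ has variance at least $1/3$. Lemma A.2(i),(ii) and a grid in $\zeta$ prove the claim with $\tau=T^\varepsilon$ for every $\varepsilon$, and hence with some $\tau=T^{o(1)}$. ∎

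Enlarging $\tau$, we may assume that $\tau\ge\log^2T$ and that the last two bounds hold for $|\zeta|\le1-\tau/n$. We may also assume $n\ge2\tau$ until the end of Section B.3. Otherwise $\|A\|_\infty\le\sqrt{n+1}\,\|A\|_2\prec1$ directly.

### B.2 A hyperbolic contraction

The reversal $Q^*(z)=z^n\overline{Q(1/\bar z)}$ is antiunitary for $\langle\cdot,\cdot\rangle_w$. The function $b=zA^*/A$ is a Blaschke product with $b(0)=0$. The Christoffel–Darboux formula (Simon, 2005, Theorem 2.2.7) and its reversal read
$$K(z,\zeta)=\frac{A(z)\overline{A(\zeta)}}\nu\,\frac{1-b(z)\overline{b(\zeta)}}{1-z\bar\zeta},\qquad K_\zeta^*(z)=\frac{A(z)A(\zeta)}\nu\,\frac{b(z)-b(\zeta)}{z-\zeta}.\tag{B.2}$$
For $|\zeta|<1$ put
$$k_\zeta=(1-|\zeta|^2)^{1/2}\sum_{l=0}^n\bar\zeta^lz^l,\qquad U=Gk_\zeta=(1-|\zeta|^2)^{1/2}K_\zeta .$$
Then $U^*=Gk_\zeta^*$ and $\|U\|_w^2=(1-|\zeta|^2)K(\zeta,\zeta)$. By (B.2), the hyperbolic derivative of $b$ is a correlation:
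$$\mathcal D(\zeta):=\frac{(1-|\zeta|^2)|b'(\zeta)|}{1-|b(\zeta)|^2}=\frac{|\langle U^*,U\rangle_w|}{\|U\|_w^2}.\tag{B.3}$$
In particular, $\mathcal D(0)$ is the modulus of the sample partial autocorrelation at lag $n$.

**Lemma B.2.** *There is a constant $\gamma\in(0,1/2]$ such that, for every noise, for $|\zeta|\le1-\tau/n$ and $N=n(1-|\zeta|)$,*
$$\|U\|_\infty^2\prec nN^{-\gamma},\qquad|K(e^{i\theta},e^{i\theta'})|\prec n(1+n|\theta-\theta'|)^{-\gamma}.$$

*Proof.* Work on the event of Lemma B.1, and let $|\zeta|\le1-\tau/n$. Then
$$\langle k_\zeta,U\rangle_w=\|k_\zeta\|_2^2=1-o(1),\qquad|\langle k_\zeta,U^*\rangle_w|=\Big|\int k_\zeta\overline{k_\zeta^*}\Big|\le(n+1)|\zeta|^n=o(1).$$
Also $\|k_\zeta\|_w^2\le(1+o(1))\int\mathsf P_\zeta w\le2+o(1)$. By (B.3), the component of $U$ orthogonal to $U^*$ has squared norm at most $(1-\mathcal D^2)C_0$. Cauchy–Schwarz gives $1-o(1)\le2C_0(1-\mathcal D^2)$. Hence $\mathcal D\le1-\gamma$ on this disc.

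Let $\varrho$ be the hyperbolic distance for the metric $|dz|/(1-|z|^2)$, so that
$$\cosh^2\varrho(z,\zeta)=\frac{|1-z\bar\zeta|^2}{(1-|z|^2)(1-|\zeta|^2)}.$$
The disc of radius $1-\tau/n$ is hyperbolically convex. Every point with modulus at most $R=1-1/n$ is within distance $\frac12\log(2\tau)$ of it. Together with the Schwarz–Pick lemma, this yields
$$\varrho(b(z),b(\zeta))\le(1-\gamma)\varrho(z,\zeta)+2\log(2\tau),\qquad|z|,|\zeta|\le R.$$
By (B.2),
$$\frac{|K(z,\zeta)|}{\sqrt{K(z,z)K(\zeta,\zeta)}}=\frac{\cosh\varrho(b(z),b(\zeta))}{\cosh\varrho(z,\zeta)}\prec e^{-\gamma\varrho(z,\zeta)}.\tag{B.4}$$
Moreover $K(z,z)\le(n+1)\|G\|\prec n$ on the closed disc.

For $|z|=R$ and $|\zeta|\le1-\tau/n$ we have $e^{2\varrho(z,\zeta)}\ge N$. The maximum of a polynomial of degree $n$ on the unit circle is at most four times its maximum on $|z|=R$. This proves the first bound.

For $|z|=|\zeta|=R$ we have $e^{\varrho(z,\zeta)}\ge c(1+n|\theta-\theta'|)$, where $\theta,\theta'$ are the arguments of $z,\zeta$. So (B.4) gives the second bound on that circle. To move $z$ to the unit circle, apply the maximum principle in $|z|\ge R$ to
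$$z^{-n}K(z,\zeta)\,(1+n-nRe^{i\theta'}/z)^\gamma .$$
The last factor has modulus comparable to $(1+n|\theta-\theta'|)^\gamma$ on both circles. Then do the same in the other variable. ∎

### B.3 Proof of Theorem 1

We prove $\|A\|_\infty\prec1$ for every noise. The theorem then follows from the case $x=\epsilon'$ and Lemma B.1.

Fix $|\zeta|\le1-\tau/n$ and consider
$$\Phi=\langle U^*,U\rangle_w=\int(Gk_\zeta^*)\,\overline{k_\zeta}.$$
By (B.1) and Lemma B.1, $\partial^k\Phi\prec T^{-k/2}$ stably. We have $\partial_s\Phi=-T^{-1/2}\int z^s\bar PU^*\bar U$, and similarly for $\bar\partial_s$. Bessel's inequality and Lemma B.2 give
$$|\nabla\Phi|_2^2\prec T^{-1}\|U\|_\infty^2\prec N^{-\gamma}.$$
Lemma A.2(i) yields $\Phi-\mathbf E\Phi\prec N^{-\gamma/2}$.

We now bound the mean. For type (G) with $\mu=0$, the map $x_t\mapsto e^{i\omega t}x_t$ preserves the law. So $\mathbf EG$ is diagonal in the Fourier basis, and $\mathbf E\Phi=(1-|\zeta|^2)\zeta^n\,\mathrm{tr}\,\mathbf EG$ is negligible.

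To vary $\mu$, note that $\partial_s^2\Phi=2\int\bar U\,\partial_sw\,G(U^*\partial_sw)$. Summing over $s$ produces a Dirichlet kernel in $\theta+\theta'$. Since $|U^*|=|U|$ on the circle and $2|U(\theta)U(\theta')|\le|U(\theta)|^2+|U(\theta')|^2$, we obtain
$$\Big|\sum_s\partial_s^2\Phi\Big|\prec\frac1T\int|U(\theta)|^2\int|K(e^{i\theta},e^{i\theta'})|\,\varkappa(\theta+\theta')\,d\theta'\,d\theta .$$
In the inner integral, either $|\theta-\theta'|\ge|2\theta|/2$ or $|\theta+\theta'|\ge|2\theta|/2$. By Lemma B.2, each of the two regions contributes $O_\prec(n(1+n|2\theta|)^{-\gamma})$. Split the outer integral at $n|2\theta|=N^{\gamma/2}$. Use the bound on $\|U\|_\infty$ on the small part, and $\|U\|_2\prec1$ on the rest. This gives
$$\Big|\sum_s\partial_s^2\Phi\Big|\prec N^{-\gamma/2}+N^{-\gamma^2/2}.$$
The same holds for $\bar\partial_s^2$. By Lemma A.2(iii), $\mathbf E\Phi\prec N^{-\gamma^2/2}$ for type (G). By Lemma A.2(ii), this holds for type (R) too.

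Since $\|U\|_w^2\ge\|k_\zeta\|_2^2/\|w\|_\infty$, formula (B.3) and a grid in $\zeta$ now give
$$\mathcal D(\zeta)\prec N^{-\gamma^2/2}\quad\text{uniformly in }|\zeta|\le1-\tau/n .$$

Fix $\varepsilon>0$ and integrate along a radius up to $|\zeta|=R$. The part where $N\ge T^\varepsilon$ has hyperbolic length $O(\log T)$, and there $\mathcal D$ is w.o.p. smaller than a negative power of $T$. The remaining part has length at most $\frac12\log(2T^\varepsilon)$, and there $\mathcal D\le1$. Hence, w.o.p.,
$$(1-|b(\zeta)|^2)^{-1}=\cosh^2\varrho(0,b(\zeta))\le CT^\varepsilon .$$
By (B.2),
$$|A(\zeta)|^2=\frac{\nu\,\|U\|_w^2}{1-|b(\zeta)|^2}\prec T^\varepsilon\qquad\text{for }|\zeta|=R.$$
Passing to the unit circle costs a factor of at most four, so $\|A\|_\infty\prec1$. ∎

Inserting this bound into (B.2) gives, for all $n\le CT$,
$$|K(e^{i\theta},e^{i\theta'})|\prec\varkappa(\theta-\theta').\tag{B.5}$$

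### B.4 Concentration of Yule–Walker functionals

Let $x$ be a noise and $x'$ an independent Gaussian noise: a copy of $x$ for type (G), and a copy of $g$ for type (R). Then
$$y_u=\sqrt u\,x+\sqrt{1-u}\,x'$$
is a noise for each $u\in[0,1]$.

An *expression* is a function on the circle built in a bounded number of steps from the monomials $z^k$ and the functions $P(y_u)$. The allowed steps are linear combinations with bounded coefficients, products, conjugation, and application of $\Pi_I$ or $G_n(y_u)$. Examples are $A$ and $B_j=Hz^j$.

**Lemma B.3.** *Let $U$ be an expression, $\|W\|_2\le1$ and $\Phi=\int UW$. Stably, and simultaneously for all such $W$,*
$$|\nabla\Phi|_2\prec T^{-1/2},\qquad\partial^k\Phi\prec T^{-k/2}.$$
*For deterministic $W$, stably,*
$$\Phi=\mathbf E^c\Phi+O_\prec(T^{-1/2}).$$
*If $W=1$ and $\Phi$ is an even function of $(x,x')$, then $\mathbf E\Phi=\mathbf E^c\Phi+O_\prec(T^{-1})$.*

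*Proof.* Call an operator *local* if it is the sum of a multiplication by a uniformly $O_\prec(1)$ function and an integral operator with kernel $O_\prec(\varkappa(\theta-\theta'))$. We have $\int\varkappa\prec1$ and $\varkappa*\varkappa\le C(\log T)\varkappa$. Hence local operators are closed under composition and transposition, and their norms on $L^2$ and $L^\infty$ are $\prec1$.

The projections $\Pi_I$ are local, and so is $G_n$ by (B.5). A Neumann series shows that this remains true on $x+\mathcal B$. Thus every expression is stably $\prec1$ in the sup norm.

By (B.1) and induction on the number of steps, we have the following three facts. In them, $\mathcal L$ and $\mathcal L_i$ are local operators not depending on $s$.

- $T^{k/2}\partial^kU$ is an expression.
- $T^{1/2}\partial_sU=\mathcal Lz^s$.
- $T\partial_s^2U$ is a bounded sum of terms $\mathcal L_0[(\mathcal L_1z^s)(\mathcal L_2z^s)]$.

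Each $\bar\partial_s$ in place of $\partial_s$ replaces one $z^s$ by $\bar z^s$. Derivatives in $x'$ have the same form. The first two facts and Bessel's inequality give the derivative bounds. The convolution bound for $\varkappa$ gives
$$\Big|\sum_{s\le T}(\mathcal L_1z^s)(\mathcal L_2z^s)\Big|(\theta)\prec\varkappa(2\theta),\qquad\Big|\sum_{s\le T}(-1)^s(\mathcal L_1z^s)(\mathcal L_2\bar z^s)\Big|\prec\varkappa(\pi)\le1.$$
So both derivatives in Lemma A.2(iii) are $\prec T^{-1/2}$ in general, and $\prec T^{-1}$ if $W=1$. With Lemma A.2(i),(ii), this proves the second claim.

If $\Phi$ is even, then $T^{3/2}d^3\Phi$ is the integral of an expression and is odd. Its mean under $\mathbf E^c$ vanishes, so $d^3\Phi\prec T^{-2}$ stably. Lemma A.2(ii) now gives the last claim. ∎

Put $F_j=\sqrt T\mathsf a_j$. By (B.1),
$$\partial_sF_j=\int z^s\bar P\bar B_jA,\qquad\bar\partial_sF_j=\int\bar z^sP\bar B_jA.\tag{B.6}$$
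Under $\mathbf E^c$, the map $x_t\mapsto e^{i(\omega_0+\omega t)}x_t$ preserves the law. It multiplies $\mathsf a_j$ by $e^{ij\omega}$ and $\int z^kwA$ by $e^{-ik\omega}$. Hence the following have mean zero under $\mathbf E^c$:

- $\mathsf a_j$ and its derivatives of odd order;
- $d_sd_t\mathsf a_j$, unless $|s-t|=j$;
- $\int z^kwA$, for $k\neq0$.

Gaussian integration by parts gives $\beta_j(t)=T\,\mathbf E\,d_td_{t-j}\mathsf a_j(g)+O(T^{-1})$. Write $S_j(x)=T^{-1/2}\sum_t\beta_j(t)x_tx_{t-j}$. Lemma B.3 now shows that, for real noises and stably,
$$\begin{gathered}F_j\prec1,\qquad\beta_j(t)\prec1,\qquad\mathbf EF_j\prec T^{-1/2},\qquad\int z^kwA\prec T^{-1/2}\ \ (k\ne0),\\ dF_j\prec T^{-1/2},\qquad d^2(F_j-S_j)\prec T^{-1},\qquad d^3F_j,\ d^4F_j\prec T^{-3/2}.\end{gathered}\tag{B.7}$$
The bound on $d^2(F_j-S_j)$ refers to coordinates $s\le T$.

For real $x$, both integrals in (B.6) are real. So $d_sF_j=\int z^sY_j$ with $Y_j=\bar P(\bar B_jA+B_j\bar A)$, which is an odd expression. Lemma B.3 with $W=\sum_sc_sz^s$ gives
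$$\sum_sc_s\,d_sF_j\prec T^{-1/2}\qquad\text{for deterministic $c$ with }|c|_2\prec1.\tag{B.8}$$
Moreover,
$$\sum_{s\le T}d_sF_j(y_u)\,d_sF_k(x)=\int\Pi_{[-T,-1]}Y_j(y_u)\,\overline{Y_k(x)}\tag{B.9}$$
is the integral of an expression.

For a real standard normal vector $x$, recall the identity
$$\mathrm{Cov}(\Phi,\Phi')=\int_0^1\mathbf E\langle\nabla\Phi(y_u),\nabla\Phi'(x)\rangle\frac{du}{2\sqrt u}.\tag{B.10}$$
For complex $x$ we have $\int z^sY_j=2\partial_s\mathrm{Re}F_j$. The real part of the right side of (B.9) is then $\langle\nabla\mathrm{Re}F_j(y_u),\nabla\mathrm{Re}F_k(x)\rangle$. Apply (B.10) once to $g$, and once under $\mathbf E^c$, where real and imaginary parts have variance $1/2$. Lemma B.3 gives
$$\mathrm{Cov}(F_j(g),F_k(g))=2\,\mathbf E^c(\mathrm{Re}F_j\,\mathrm{Re}F_k)+O_\prec(T^{-1/2})=\mathbf 1_{j=k}\,\mathbf E^c|F_j|^2+O_\prec(T^{-1/2}).\tag{B.11}$$
Let $\hat w_j=\int\bar z^jw$. Up to $o(1)$, $\Delta_j$ is the variance of $F_j(g)-\sqrt T\hat w_j(g)$. The same argument therefore gives
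$$\Delta_j=\mathbf E^c|F_j-\sqrt T\hat w_j|^2+o(1).\tag{B.12}$$

### B.5 Proof of Theorem 2

(i) The bounds follow from (B.7). Integration by parts gives
$$T^{-1}\sum_t\beta_j(t)=\mathbf E\sum_{j<t\le T}g_{t-j}\,d_t\mathsf a_j+o(1).$$
Adding the terms $T<t\le T+j$ costs $O_\prec(j/T)$. The sum then becomes the derivative of $\mathsf a_j$ along $P\mapsto(1+hz^j)P$. Up to $O_\prec(T^{-10})$, this derivative equals
$$\langle z^jA,B_j\rangle_w+\langle A,z^jB_j\rangle_w .$$
For $Q\in\mathcal W_n$, the product $\langle Q,B_j\rangle_w$ is the $j$th coefficient of $Q$, and $\langle A,Q\rangle_w=0$. Each of $z^jA$ and $z^jB_j$ has at most $j$ terms outside $\mathcal W_n$. By (B.7), each such term contributes $O_\prec(T^{-1/2})$. So the derivative is $1+O_\prec(jT^{-1/2})$.

(ii) Put $\mathcal N_m(U)=(\mathbf E^c\int|U|^m)^{1/m}$. We first improve Theorem 1 to $\mathcal N_m(A)\le C_m$. For even $m$, let $\mathsf m(T,n)=\mathbf E^c\int|A_n|^m$.

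Take sample size $2T$ and $\lambda=1$. Then the odd coordinates vanish, and $P(z)$ is distributed as $P(z^2)$ is under $\mathbf E^c$ with sample size $T$. The Yule–Walker polynomial of order $2n$ is thus distributed as $A_n(z^2)$, up to the effect of the constant $T^{-10}$. Lemma B.3 gives
$$\mathsf m(2T,2n)=\mathsf m(T,n)+O_\prec(T^{-1}).$$
Increasing $n$ by one changes $A$ uniformly by $O_\prec(T^{-1/2})$. This follows from Levinson's recursion $A_{n+1}=A_n-\mathsf a^{(n+1)}_{n+1}z^{n+1}\bar A_n$. Increasing $T$ by one has an effect of the same order, because $H$ is local. Hence, for $T\ge T_0$ and $n\le C(T+1)$,
$$|\mathsf m(T,n)-\mathsf m(\lfloor T/2\rfloor,\lfloor n/2\rfloor)|\le T^{-1/3}.$$
Halving preserves the condition $n\le C(T+1)$, and the errors are summable. For $T<T_0$ we have $|A_n|\le2^n\le C'$, since $A_n$ has no zeros in the disc. This proves $\mathcal N_m(A)\le C_m$.

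Let $\Pi_+$ be the Riesz projection. Formula (B.2) says that
$$GQ=\nu^{-1}\{A\,\Pi_+(\bar AQ)-z^{n+1}\bar A\,\Pi_+(\bar z^{n+1}AQ)\}.$$
By Lemma B.1, $\nu^{-1}\le C_0$ w.o.p. Hölder's inequality and M. Riesz's theorem give $\mathcal N_m(HQ)\le C_m\mathcal N_{4m}(Q)$ for any random $Q$.

Put $c=n/T$, $\Pi=\Pi_{[1,n]}$, $w_+=\Pi w$ and $w_0=\Pi_{[-n,n]}w-1$. At each point, $w_+$ and $w_0$ are quadratic polynomials in Gaussian variables with second moment $O(c)$. So $\mathcal N_m(w_+)+\mathcal N_m(w_0)\le C_m\sqrt c$. We have
$$A-1=-Hw_+,\qquad H=\Pi-Hw_0\Pi.\tag{B.13}$$
Hence $\mathcal N_m(A-1)+\mathcal N_m(B_j-z^j)\le C_m\sqrt c$. By (B.6),
$$\partial_s(F_j-\sqrt T\hat w_j)=\int z^s\bar P(\bar B_jA-\bar z^j),$$
and similarly for $\bar\partial_s$. The inequalities of Bessel and Poincaré bound the expectation in (B.12) by $C'c$.

(iii) Let $c\le1$. Iterating (B.13) gives
$$\mathsf a_1-\hat w_1=-\hat w_1(\hat w_0-1)-\sum_{k=2}^n\hat w_k\overline{\hat w_{k-1}}+\int\bar B_1w_0\Pi(w_0w_+).$$
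Multiply by $\sqrt T$. The first term on the right is $o(1)$ in $L^2$.

The last term has mean zero. Its derivative in $x_s$ is a Fourier coefficient of a sum of expressions, each containing at least two factors $w_0$ or $w_+$. The same inequalities as in (ii) bound its $L^2$ norm by $Cc$.

For the middle term, all Wick pairings in the second moment are nonnegative. That moment is therefore at least
$$T\sum_{k=2}^n\mathbf E^c|\hat w_k|^2\,\mathbf E^c|\hat w_{k-1}|^2\ge c(1-c)^2-o(1).$$
By (B.12), $\sqrt{\Delta_1}\ge\sqrt c\,(1-c)-Cc-o(1)$, which proves the claim. ∎

## C Proof of the results of Section 3

In this appendix $x=\epsilon'$, and $F=(F_1,\dots,F_r)$ has order $r$. Replacing $\epsilon$ by $x$ in (2) changes $\Omega$ negligibly.

**Lemma C.1.** *Let $\xi\sim N(0,\Omega)$. For smooth $h$,*
$$|\mathbf Eh(F)-\mathbf Eh(\xi)|\prec T^{-1/2}\max_{1\le i\le4}\sup|\nabla^ih|_1 .$$

*Proof.* Let $f=(f_j)$ be a vector field with $|\nabla^if|_1\le1$ for $0\le i\le3$. By interpolation between $F$ and $\xi$, it suffices to show that
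$$\mathbf E\sum_jF_jf_j(F)=\sum_{j,k}\Omega_{jk}\,\mathbf E f_{j,k}(F)+O_\prec(T^{-1/2}),\tag{C.1}$$
where $f_{j,k}$ is the $k$th partial derivative of $f_j$. For Gaussian data this is the approach of Nourdin and Peccati (2009).

Put $S_j^\circ=S_j\mathbf 1_{j\le3L}$ and $R_j=F_j-S_j^\circ$. By (B.7), $d_sd_aR_j\prec T^{-1}$ whenever $|s-a|\le3L$. The bounds on $dF_j$, $d^3F_j$, $d^4F_j$ and (B.8) hold for $R_j$ as well. Summed over the components of $f$, we also have
$$d(f\circ F)\prec T^{-1/2},\qquad d^2(f\circ F)\prec T^{-1/2},\qquad d^3(f\circ F)\prec T^{-1}.$$

*Step 1: the terms $R_j$.* Since $x'$ is independent of $x$ and $\mathbf ER_j(x')\prec T^{-1/2}$,
$$\mathbf E\sum_jR_j(x)f_j(F)=\int_0^1\sum_s\mathbf E\Big[\Big(\frac{x_s}{2\sqrt u}-\frac{x_s'}{2\sqrt{1-u}}\Big)\Phi_s\Big]du+O_\prec(T^{-1/2}),$$
where $\Phi_s=\sum_jd_sR_j(y_u)f_j(F(x))$. Integrate by parts in $x_s'$, and apply Lemma A.1 with $Y=x_s$. The terms containing $d_s^2R_j$ cancel. The other first order terms give $\sum_{j,k}\mathbf E[\Gamma_{jk}f_{j,k}]$, where
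$$\Gamma_{jk}=\int_0^1\langle\nabla R_j(y_u),\nabla F_k(x)\rangle\frac{du}{2\sqrt u}.$$

The third derivatives of $\Phi_s$ near $s$ are $\prec T^{-3/2}$. So are the second derivatives, except for the term $\sum_{j,k}d_sR_j(y_u)\,f_{j,k}\,d_ad_bS_k$. After summation over $s$, this term contributes
$$\sum_{j,k}\mathbf E\Big[f_{j,k}\sum_sc_s^{(k)}d_sR_j(y_u)\Big],\qquad c_s^{(k)}=\frac12\sum_{a,b}\mathbf E(x_sx_ax_b)\,d_ad_bS_k .$$
The $c_s^{(k)}$ are deterministic and $\prec T^{-1/2}$. So the contribution is $\prec T^{-1/2}$ by (B.8).

Next we show that $\Gamma_{jk}$ concentrates. By (B.9) and Lemma B.3, $\langle\nabla F_j(y_u),\nabla F_k(x)\rangle$ is within $O_\prec(T^{-1/2})$ of its mean for $x=g$.

The remaining part is $\langle\mathsf Sy_u,\nabla F_k(x)\rangle$, where $\mathsf S$ is the Hessian of $S_j^\circ$. This matrix has at most two nonzero entries in each row and column, of size $O_\prec(T^{-1/2})$. Apply the derivative bounds of Lemma B.3 with $W=\sum_s(\mathsf Sy_u)_sz^s$, which has $\|W\|_2\prec1$. They show that this part has gradient norm $\prec T^{-1/2}$ and $i$th derivatives $\prec T^{-i/2}$. So Lemma A.2(i),(ii) gives the same conclusion for it.

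By (B.10),
$$\Gamma_{jk}=\mathrm{Cov}(R_j(g),F_k(g))+O_\prec(T^{-1/2}).$$

*Step 2: the terms $S_j^\circ$.* There are only $3L$ of them. Apply Lemma A.1 to each centered product $x_tx_{t-j}$, with $\Phi=f_j\circ F$, and sum over $t$. The remainders add up to $O_\prec(T^{-1/2})$.

The first order terms give $\sum_k\mathbf E[f_{j,k}\sum_a\mathrm{Cov}(S_j,x_a)\,d_aF_k]$. This is $\prec T^{-1/2}$ by (B.8).

In the second order terms, $d_ad_b\Phi=\sum_kf_{j,k}\,d_ad_bS_k+O_\prec(T^{-1})$, and $\sum_{a,b}|\mathrm{Cov}(S_j,x_ax_b)|\prec T^{1/2}$. They give
$$\sum_k\mathrm{Cov}(S_j,S_k)\,\mathbf Ef_{j,k}+O_\prec(T^{-1/2}).$$

*Step 3: identification.* Integration by parts and (B.7) give
$$\mathrm{Cov}(S_j(g),F_k(g))=\mathbf 1_{j=k}\,T^{-1}\sum_t\beta_j(t)^2+O_\prec(T^{-1/2}).$$
Together with (B.11), this shows that $\Gamma_{jk}$ equals $\rho_j\mathbf 1_{j=k}$ for $j\le3L$ and $V_j\mathbf 1_{j=k}$ for $j>3L$, up to $O_\prec(T^{-1/2})$.

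For $j>3L$, the four indices $t,t-j,s,s-k$ have a gap larger than $L$, so their joint cumulant vanishes. Since $x$ is white noise up to negligible errors,
$$\Omega_{jk}=V_j\mathbf 1_{j=k}+\text{negligible}\qquad(j>3L).\tag{C.2}$$
This proves (C.1). ∎

**Lemma C.2.** *The row and column sums of $(|M_{jk}|)$ are $\prec1$. For $j\le p-L$, up to negligible entries of $M$, we have $(M\xi)_j=\sum_{l<j}\phi_l\xi_{j-l}$. Moreover,*
$$\max_{j\le p}\big|\sqrt T(\hat a_j-a_j)-(MF)_j\big|\prec T^{-1/3}.$$

*Proof.* Truncate $\phi$ and $\psi$ at degree $L$. All identities and inclusions in this proof hold up to negligible errors. In particular $\phi\psi=1$. Also $a_j=-\phi_j$, because $p\ge T^\delta$ and the spectral density is bounded above and below.

Let $\mathcal V=\psi\mathcal W_p$, so that $\mathcal W_{p-L}\subset\mathcal V\subset\mathcal W_{p+L}$. Let $\mathcal Q$ be the $L^2$ projection onto $\mathcal V$. It is the identity on the first $p-L$ coordinates, an orthogonal projection on the next $2L$, and zero on the rest. The rows of $\boldsymbol\Psi$ are the coefficients of the functions $z^j\psi$. Hence $M$ is the matrix of $\chi\mapsto\phi\,\mathcal Q\chi$. This proves the first two claims.

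We have $\phi\cdot T^{-1/2}\sum_{t\le T}X_tz^t=P(\tilde x)$, where $\tilde x$ differs from $x$ only in the first $L$ coordinates and in the $L$ coordinates after $T$. Thus $|\tilde x-x|_1\prec1$, and the stable bounds (B.7) apply at $\tilde x$. In particular $F(\tilde x)-F(x)\prec T^{-1/2}$.

From now on $w$, $A_n$ and $\mathsf a_k$ are evaluated at $\tilde x$. Let $\mathcal Q^w$ be the $\langle\cdot,\cdot\rangle_w$-projection onto $\mathcal V$. The polynomial $\hat A=1-\sum_j\hat a_jz^j$ minimizes $\|\psi\hat A\|_w$, up to the effect of the constant $T^{-10}$. Since $\mathcal V\subset\mathcal W_r$, we get
$$\psi\sum_j(\hat a_j-a_j)z^j=\mathcal Q^w1=\mathcal Q^w\chi,\qquad\chi=1-A_r=\sum_{k\le r}\mathsf a_kz^k .$$
Put $\mathcal E=\chi-\mathcal Q\chi$, so that $\mathcal Q^w\chi=\mathcal Q\chi+\mathcal Q^w\mathcal E$. As $q^{3/2}T^{-1/2}\le T^{-1/3}$, it remains to show that
$$|\mathcal Q^w\mathcal E|_\infty\prec q^{3/2}/T .$$

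The coefficients of $\mathcal E$ are supported on $J=(p-L,r]$, and $|J|\le2q$. By (B.7), $|\mathcal E|_2\prec(q/T)^{1/2}$ and $|\mathcal E|_1\prec qT^{-1/2}$. Define
$$\Theta_k=z^k\overline{A_{k-1}}\in\mathcal W_k,\qquad\mathcal E'=\sum_{k\in J}\mathcal E_k\Theta_k .$$
The coefficients of $\Theta_k-z^k$ are $\prec T^{-1/2}$, so $|\mathcal E-\mathcal E'|_\infty\prec q/T$. The part of $\mathcal E-\mathcal E'$ in $\mathcal W_{p-L}$ is fixed by $\mathcal Q^w$. The other part has $\ell^2$ norm $\prec q^{3/2}/T$. The norms $\|\cdot\|_w$ and $\|\cdot\|_2$ are equivalent on $\mathcal W_r$ up to $T^{o(1)}$. Hence $|\mathcal Q^w(\mathcal E-\mathcal E')|_\infty\prec q^{3/2}/T$.

Finally, consider $\langle z^l,\Theta_k\rangle_w=\int z^{l-k}wA_{k-1}$. It vanishes for $1\le l<k$, equals $\nu_{k-1}$ for $l=k$, and is $\prec T^{-1/2}$ for $l>k$ by (B.7). The recursion $\nu_k=\nu_{k-1}(1-|\mathsf a_k^{(k)}|^2)$ gives $\nu_{k-1}=\nu_r+O_\prec(q/T)$ for $k\in J$. So, uniformly in $Q\in\mathcal V$,
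$$\langle Q,\mathcal E'\rangle_w=\nu_r\int Q\bar{\mathcal E}+O_\prec(q^{3/2}T^{-1})\,|Q|_2 .$$
The integral vanishes by the definition of $\mathcal E$. Thus $|\mathcal Q^w\mathcal E'|_2\prec q^{3/2}/T$. ∎

**Proof of Theorem 3.** Take $h$ from (A.1) with $\varsigma=T^{-1/9}$, and apply Lemma C.1 to $y\mapsto h((My)_{\mathcal H})$. By Lemma C.2, the derivatives of this function up to order four have $\ell^1$ norm $\prec\varsigma^{-4}$. The error $T^{-1/3}$ in Lemma C.2 is smaller than $\varsigma$. With (A.2), the Kolmogorov distance is therefore
$$\prec T^{-1/2}\varsigma^{-4}+\varsigma^{1/2}=2T^{-1/18}.$$
For the last claim take $j=5L$. By Lemma C.2, (C.2) and Theorem 2(i), $\mathrm{Var}(Z_j)\ge V_j-o(1)\ge1-o(1)$. ∎

**Proof of Corollary 1.** By Lemma C.2, for fixed $j$,
$$\mathrm{Var}(Z_j)=\mathrm{Var}\Big(\sum_{l<j}\phi_lS_{j-l}\Big)+\sum_{l<j}\phi_l^2\rho_{j-l}+o(1).$$
For fixed $k\ge1$, Lemmas 1 and 2 of ZPP give $\|\sum_tc_t\epsilon_t\epsilon_{t-k}\|_2\le C|c|_2$. So replacing $\beta_k$ by $1$ changes $S_k$ by at most $C\sqrt{\Delta_k}$ in $L^2$. Part (i) now follows from Theorem 2(ii). In part (ii), $\mathrm{Var}(Z_1)=V_1$, and Theorem 2(i),(iii) applies. ∎

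## D Proof of Theorem 4

Lemma A.2(i) gives $\max_{k\le q}|\hat\sigma_k-\sigma_k|\prec T^{-1/2}$. The population matrix of order $q$ has eigenvalues bounded away from zero, and the sample matrix differs from it by $O_\prec(qT^{-1/2})$ in operator norm. The population coefficients of order $q$ differ negligibly from the $-\phi_j$, which are absolutely summable. Hence $|\hat\phi-\phi|_2\prec(q/T)^{1/2}$. It follows that
$$|\hat\phi-\phi|_1+|\hat\psi-\psi|_1+|\hat\sigma^2-1|+\max_{t>q}|\hat\epsilon_t-\epsilon_t|\prec qT^{-1/2}\le T^{-2/5}.$$
The matrix $(\boldsymbol\Psi\boldsymbol\Psi^\top)^{-1}=MM^\top$ has absolute row sums $\prec1$ by Lemma C.2. A Neumann series then shows that the absolute row sums of $\hat M-M$ are $\prec T^{-2/5}$.

Given the data, $\xi^*$ is centered Gaussian with covariance
$$\hat\Omega_{jk}=\frac1T\sum_{s,t}e^{-(s-t)^2/2q^2}\beta_j(s)\beta_k(t)\,\hat\epsilon_s\hat\epsilon_{s-j}\hat\epsilon_t\hat\epsilon_{t-k}+\rho_j\mathbf 1_{j=k}.$$
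We compare this with $\Omega_{jk}$ in three steps, uniformly in $j$ and $k$.

1. Replacing $\hat\epsilon$ by $x=\epsilon'$ costs $O_\prec(qT^{-2/5}+q^2/T)$.

2. For each fixed value of $s-t$, the average is within $O_\prec(T^{-1/2})$ of its mean, by Lemma A.2(i). The kernel weights sum to $O(q)$, so the total fluctuation is $\prec qT^{-1/2}$.

3. The mean of $x_sx_{s-j}x_tx_{t-k}$ is negligible for $s>t+2L$, and symmetrically. Indeed, if $j>L$ then $x_s$ is independent of the other factors, and if $j\le L$ then the two products are independent. So removing the kernel from the mean costs $O_\prec(q^{-2})$.

Altogether,
$$|\hat M\hat\Omega\hat M^\top-M\Omega M^\top|_\infty\prec T^{-1/5}.$$
Gaussian interpolation, with (A.1) and (A.2), bounds the conditional Kolmogorov distance between $\max_{\mathcal H}|Z_j^*|$ and $\max_{\mathcal H}|Z_j|$ by
$$O_\prec(T^{-1/5}\varsigma^{-2}+\varsigma^{1/2}).$$
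For $\varsigma=T^{-2/25}$ this is $O_\prec(T^{-1/25})$. Theorem 3 now gives the stated bound.

By this bound, $C^*_{1-\alpha}$ lies, with probability tending to one, between two quantiles of $\max_{\mathcal H}|Z_j|$ whose levels tend to $1-\alpha$. That variable has a continuous distribution, so the coverage statement follows from Theorem 3. ∎
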